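\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wq}{\widetilde{q}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}}\par\nopagebreak\smallskip}

\begin{document}

\title[The heat operator on edge manifolds by energy methods]
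{An Energy Proof of the Mapping Properties \\ of the Heat Operator on Edge Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a direct proof of the weighted $C^k$ and H\"older estimates of Bahuaud, Dryden and Vertman for the heat operator of the Hodge Laplacian on incomplete and complete edge manifolds. It covers all non-logarithmic algebraic boundary conditions and the whole range of weights, including the endpoint. No heat kernel construction at the edge is needed. Hardy's inequality and difference quotients give the growth of solutions at the edge, the Davies--Gaffney argument turns this into a pointwise kernel bound, and interior regularity supplies the derivatives.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main results}

Edge metrics describe conical singularities along a submanifold, as well as asymptotically hyperbolic and cylindrical ends. Bahuaud, Dryden and Vertman \cite{BDV} showed that on such spaces the heat operator of the Hodge Laplacian smooths at the same rate as on a closed manifold, once derivatives and weights are adapted to the geometry. Their proof starts from the asymptotic expansions of the heat kernel on a blown-up space. We obtain the same theorems from an energy inequality and classical local estimates.

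Let $\Mb$ be a compact manifold with interior $M$ and boundary defining function $x$, and let $\pi:\partial M\to B$ be a fibration with closed base $B$ and closed fibre $F$. Put $b=\dim B$, $f=\dim F$ and $m=1+b+f$. On a collar we use coordinates $(x,y,z)$, with $y$ lifted from $B$. The edge vector fields are generated by $x\partial_x$, $x\partial_y$, $\partial_z$. The bundles ${}^{ie}\Lambda^pM$ and ${}^{e}\Lambda^pM$ are the exterior powers built on the coframes $\{dx,dy,x\,dz\}$ and $\{dx/x,dy/x,dz\}$.

\begin{defn}
A metric $g=g_0+h$ on $M$ is an incomplete, respectively complete, \emph{edge metric} if on the collar
\[
g_0=dx^2+x^2g^F+\pi^*g^B,\qquad\text{respectively}\qquad g_0=x^{-2}(dx^2+\pi^*g^B)+g^F,
\]
and $h$, written in the corresponding coframe, is smooth up to $x=0$ and vanishes there. Here $g^B$ is a metric on $B$, and $g^F$ is a tensor on $\partial M$ inducing metrics on the fibres. We call $g$ \emph{feasible} if $\pi$ is a Riemannian submersion from $g^F+\pi^*g^B$ to $g^B$ and, in the incomplete case, $f\geq1$ and the Hodge Laplacians of the fibres are isospectral.
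\end{defn}

\begin{defn}
Forms are regarded as sections of ${}^{ie}\Lambda^pM$ in the incomplete case and of ${}^{e}\Lambda^pM$ in the complete case. The space $C^k_e$ consists of the forms whose coefficients have edge derivatives up to order $k$ continuous on $\Mb$, with the supremum norm of these derivatives. In its subspace $\mathscr{C}^k_e$ these derivatives are also fibrewise constant at $x=0$. For $0<\alpha<1$, the space $C^\alpha_e$ consists of the forms in $C^0_e$ whose coefficients are $\alpha$-H\"older for the distance of $g$. We put $\|\w\|_{x^\beta C^s_e}=\|x^{-\beta}\w\|_{C^s_e}$.
\end{defn}

In the incomplete case the rescaled Hodge Laplacian on $p$-forms has indicial roots $\frac12\pm\nu$ with $\nu\geq0$. Let $\nu_{\min}$ be the least such $\nu$. For an algebraic extension $\Delta_\Gamma$ other than the Friedrichs extension, let $\nu_\Gamma<1$ be the largest $\nu$ for which the boundary condition admits the term $x^{1/2-\nu}$; this is the number $\nu_q$ of \cite{BDV}. These notions are recalled in \S\S\ref{s-hodge}--\ref{s-algebraic}. Set
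\[
\mu=\begin{cases}\nu_{\min}&\text{for the Friedrichs extension,}\\ -\nu_\Gamma&\text{otherwise,}\end{cases}
\qquad\qquad \gamma=\frac{1-f}{2}+\mu .
\]

\begin{thm}\label{main}
Let $g$ be a feasible incomplete edge metric, and let $\Delta_\Gamma$ be a non-logarithmic algebraic self-adjoint extension of the Hodge Laplacian on $p$-forms. Suppose that
\[
-\frac{f+3}{2}-\mu<\beta\leq\frac{1-f}{2}+\mu .
\]
For $k,n\in\N_0$, $0<\alpha<1$ and $0<t\leq T<\infty$, the heat operator maps $x^\beta C^k_e$ to $x^\beta C^{k+n}_e$ and $x^\beta C^\alpha_e$ to $x^\beta C^2_e$, with
\begin{equation}\label{est}
\begin{split}
\|e^{-t\Delta_\Gamma}\w\|_{x^\beta C^{k+n}_e}&\leq Ct^{-n/2}\|\w\|_{x^\beta C^k_e},\\
\|e^{-t\Delta_\Gamma}\w\|_{x^\beta C^{2}_e}&\leq Ct^{-1+\alpha/2}\|\w\|_{x^\beta C^\alpha_e}.
\end{split}
\end{equation}
If $\beta$ is not the right endpoint, the same holds with $\mathscr{C}^k_e$ in place of $C^k_e$.
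\end{thm}

On functions the endpoint can be included in the last assertion.

\begin{thm}\label{main-functions}
Let $g$ be a feasible incomplete edge metric. The heat operator of the Friedrichs Laplacian on functions maps $\mathscr{C}^k_e$ to $\mathscr{C}^{k+n}_e$, with norm at most $Ct^{-n/2}$ for $0<t\leq T$.
\end{thm}

\begin{thm}\label{main-complete}
Let $g$ be a feasible complete edge metric, and let $\Delta$ be the self-adjoint Hodge Laplacian on $p$-forms. For every $\beta\in\R$, the operator $e^{-t\Delta}$ maps $x^\beta C^k_e$ to $x^\beta C^{k+n}_e$ and $x^\beta C^\alpha_e$ to $x^\beta C^2_e$, and satisfies \eqref{est} for $0<t\leq T$.
\end{thm}

\begin{remark}
These are the three theorems of \cite[\S1]{BDV}. The constants must depend on $T$, since constant functions do not decay. On data outside $L^2$ the heat operator acts through its integral kernel. If $F$ is disconnected, ``fibrewise constant'' refers to the components of the fibres, which corresponds to continuity for the distance of $g$.
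\end{remark}

The proof rests on two observations. First, every derivative estimate follows from the weighted supremum bound by interior regularity. Second, that bound needs only one fact about the edge: forms in the domain of all powers of $\Delta_\Gamma$ are $O(x^\gamma)$, with scale-invariant constants. To prove this fact we split off the finitely many fibre modes on which Hardy's inequality is unavailable. The quadratic form then becomes coercive in a norm that is invariant under translations along the edge. This one splitting handles all the boundary conditions at once.

The theorems for $b=0$ go back to Jeffres and Loya \cite{JL1,JL2}. The proof in \cite{BDV} estimates the kernel separately near each corner of the heat space, and depends on the constructions of Mooers \cite{Moo}, Mazzeo and Vertman \cite{MV}, Vertman \cite{Ver} and Albin \cite{Alb}. Those constructions give full asymptotic expansions, which we neither use nor recover. The techniques we use instead are well known. Factoring out a singular solution is the twisted derivative device of Warnick \cite{War} and Gannot \cite{Gan} for Bessel operators. Tangential regularity is obtained by Nirenberg's method \cite{Nir}. The passage to off-diagonal bounds follows Gaffney \cite{Gaf} and Davies \cite{Dav}; see also \cite{CS}. Kernel bounds of the shape \eqref{kernel} are known for scalar Schr\"odinger operators on exact cones \cite{HZ}. Rescaling to interior estimates is standard for complete edge metrics (see \cite{Bah}), and it is already remarked in \cite{BDV} that classical methods apply to Theorem \ref{main-complete}.

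In \S\ref{s-edge} we reduce the theorems to a supremum bound and continuity at the boundary. In \S\S\ref{s-hodge}--\ref{s-algebraic} we describe the operator and prove the energy inequality. The growth at the edge is established in \S\ref{s-growth} and the kernel bound in \S\ref{s-kernel}. The theorems are deduced in \S\ref{s-mapping}.

\section{Differential edge operators}\label{s-edge}

Near a point where $x=x_0$ is small, use $(x/x_0,y/x_0,z)$ as coordinates on a ball of fixed size. Cover the rest of $M$ by finitely many ordinary charts, with $x_0=1$. We call all of these \emph{Whitney charts}. Put $L=x_0^2\Delta$ in the incomplete case and $L=\Delta$ in the complete case. In Whitney charts, $L$ is a uniformly elliptic system with scalar principal part, and its coefficients are uniformly bounded in every $C^j$.

We use three classical facts; for the parabolic statements see \cite[Ch.~9]{Fri} or \cite{Eid}.

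\begin{enumerate}
\item[(a)] For balls $U'\Subset U$ and each $j$ there is $N$ with $\|u\|_{C^j(U')}\leq C\sum_{l\leq N}\|L^lu\|_{L^2(U)}$. A solution of $(\partial_\tau+L)u=0$ on $(-1,0]\times U$ is smooth and satisfies $\|u(0)\|_{C^j(U')}\leq C\sup|u|$.
\item[(b)] For such an operator on $\R^m$ and $0<\tau\leq1$, the kernel $E$ of $e^{-\tau L}$ satisfies
\[
|\partial_\xi^\kappa E(\tau,\xi,\eta)|\leq C\tau^{-(m+|\kappa|)/2}e^{-c|\xi-\eta|^2/\tau}.
\]
Moreover $\|e^{-\tau L}\varphi\|_{C^j}\leq C\|\varphi\|_{H^N}$ for $N$ large.
\item[(c)] (Landau--Kolmogorov.) For a Hilbert space valued function $\varphi$ on a fixed interval and $0<l<k$,
\[
\|\varphi^{(l)}\|_\infty\leq C\|\varphi\|_\infty^{1-l/k}\big(\|\varphi\|_\infty+\|\varphi^{(k)}\|_\infty\big)^{l/k}.
\]
\end{enumerate}

Let $|\w|_{s,\beta}$ be the supremum over Whitney charts of the $C^s$ norm of $x^{-\beta}\w$. For integer $s$ it is equivalent to the norm of $x^\beta C^s_e$. For $s=\alpha$ it is dominated by the norm of $x^\beta C^\alpha_e$, because the distance of $g$ is at most a constant times the distance in the chart.

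\begin{lemma}\label{interior}
Let $u$ be a weak solution of $(\partial_t+\Delta)u=0$ on $(0,T]\times M$ with initial value $\w$, and suppose $|u|\leq\Lambda x^\beta$. Then for $j\in\N_0$ and $0\leq s\leq j$,
\[
|u(t)|_{j,\beta}\leq Ct^{-(j-s)/2}\big(\Lambda+|\w|_{s,\beta}\big).
\]
\end{lemma}

\begin{proof}
Work in a Whitney chart and divide by $x_0^\beta$. The equation becomes $(\partial_\tau+L)u=0$, with $\tau=t/x_0^2$ or $\tau=t$. In both cases $\min(\tau,1)\geq ct$. For $\tau\geq1$ apply (a).

For $\tau<1$, extend $L$ to $\R^m$ and choose a cutoff $\chi$. Where $\chi=1$, the difference $u-e^{-\tau L}(\chi\w)$ is a bounded solution with zero initial value. Extend it by zero to negative times; then (a) bounds all its derivatives. To estimate $\partial^\kappa e^{-\tau L}(\chi\w)$ at a point $\xi$, write $\chi\w$ as its Taylor polynomial of degree $\lfloor s\rfloor$ at $\xi$, multiplied by a larger cutoff, plus a remainder $O(|\eta-\xi|^s)$. By (b), the two parts contribute at most $C|\w|_{s,\beta}$ and $C\tau^{(s-|\kappa|)/2}|\w|_{s,\beta}$.
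\end{proof}

\begin{lemma}\label{continuity}
Suppose that all edge derivatives of $v$ are bounded, and that $v(x,y,\cdot)$ converges in $L^2(F)$ as $x\to0$, locally uniformly in $y$. Then $v\in C^j_e$ for all $j$. If the limit is zero, or if $v$ is a function with fibrewise constant limit, then $v\in\mathscr{C}^j_e$ for all $j$.
\end{lemma}

\begin{proof}
Call the limit $v_0(y,z)$. As $(x_1,y_1)\to(0,y_0)$, the functions $v(x_1\xi,y_1+x_1\eta,z)$ on $\{\frac12<\xi<2,\ |\eta|<1\}\times F$ converge to $v_0(y_0,z)$ in $L^2$. They are bounded in every $C^j$, so they converge in every $C^j$. Thus $\partial_z^\kappa v$ has boundary value $\partial_z^\kappa v_0$, and derivatives involving $x\partial_x$ or $x\partial_y$ have boundary value zero.
\end{proof}

\section{Hodge Laplacian for incomplete edge metrics}\label{s-hodge}

Throughout \S\S\ref{s-hodge}--\ref{s-growth} the metric is incomplete. Choose coordinates $y$ centred and orthonormal at a point of $B$, and trivialize the fibration over them. The sets
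\[
\Omega_r=\{0<x<r,\ |y|<r\}\times F
\]
will be called \emph{boxes}. Since $B$ is compact, all constants can be taken independent of the centre.

We rescale forms by $x^{f/2}$ and by a bundle isomorphism, smooth up to $x=0$, which absorbs the metric and the remaining volume density. This identifies $L^2$ forms on a box isometrically with $L^2(dx\,dy;\cH)$, where $\cH$ is the space of $L^2$ sections of a fixed bundle over $F$. We work over the reals and write $(\cdot,\cdot)$ for the inner product of $\cH$. Let $\partial_0=\partial_x$ and $\partial_k=\partial_{y_k}$, and sum over repeated indices $k,l\in\{0,\dots,b\}$. Then
\begin{equation}\label{normal}
\Delta=-\partial_kG^{kl}\partial_l+K^k\partial_k+x^{-2}\big(A_y-\tfrac14\big)+x^{-1}P .
\end{equation}
Here $G^{kl}$ are the $(x,y)$ components of $g^{-1}$, so $G=1\oplus(g^B)^{-1}+O(x)$. The operators $K^k$ and $P$ are differential operators on $F$ of orders one and two, smooth in $(x,y)$ up to $x=0$. The operator $A_y\geq0$ is self-adjoint and elliptic of order two on $F$, and its spectrum is independent of $y$ by feasibility. On functions it is the rescaled form of $\Delta_{F_y}+(f-1)^2/4$.

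Formula \eqref{normal} is separation of variables. Indeed, $x^2\Delta$ is an edge operator with smooth coefficients. Freezing them at $(0,y)$ gives $x^2$ times the Laplacian of the product of $\R^b$ with the cone over $F_y$, and this Laplacian is $-\partial_x^2+x^{-2}(A_y-\frac14)+\Delta_{\R^b}$; see \cite[\S2.3]{MV}. The true coefficients differ from the frozen ones by smooth multiples of $x$.

The indicial roots are $\frac12\pm\nu$, where $\nu^2$ runs over the spectrum of $A_y$. Let $\phi_j(y)$ be a smooth orthonormal frame of eigenforms for the eigenvalues $\nu_j^2<1$. To it one attaches formal solutions
\[
\psi_j^\pm=x^{1/2\pm\nu_j}\big(\phi_j+x\phi'+x\log x\,\phi''\big),
\]
where $\psi_j^-$ is needed only for $\nu_j>0$. The terms $\phi',\phi''$ are smooth, depend on $j$ and the sign, and are chosen so that $\Delta\psi_j^\pm$ is square integrable near $x=0$. Finding them amounts to solving one equation for $A_y-(1\pm\nu_j)^2$, with the logarithm removing the cokernel. Any such choice is allowed below.

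\section{Algebraic boundary conditions on incomplete edges}\label{s-algebraic}

A \emph{non-logarithmic algebraic boundary condition} $\Gamma$ is given by a set $J$ of indices with $\nu_j>0$ and by real coefficients $\theta_{ji}$. Put
\[
\Psi_j=\psi_j^-+\sum_{i\in J}\theta_{ji}\psi_i^+\quad(j\in J),\qquad\qquad\Psi_j=\psi_j^+\quad(j\notin J).
\]
Let $\cS_\Gamma$ be the space of smooth forms on $M$ which near $x=0$ equal $\sum c_j(y)\Psi_j$ with smooth $c_j$. If the frames exist only locally over $B$, the local descriptions are understood to agree. The condition is required to be Lagrangian, meaning that $\Delta$ is symmetric on $\cS_\Gamma$. The domain of $\Delta_\Gamma$ is
\begin{equation}\label{domain}
\cD_\Gamma=\{u\in L^2\mid\Delta u\in L^2,\ \ \langle\Delta u,v\rangle=\langle u,\Delta v\rangle\ \text{ for all }v\in\cS_\Gamma\}.
\end{equation}
Its self-adjointness is a hypothesis of Theorem \ref{main}. The Friedrichs extension corresponds to $J=\emptyset$. Otherwise $\nu_\Gamma=\max_{j\in J}\nu_j$.

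\begin{remark}
In \cite[\S4]{BDV} the domain is written as a set of linear relations among the coefficients $c_j^\pm[u]$ of a weak expansion of $u$. Tested against $c(y)$, these coefficients are, up to normalization, the boundary terms in Green's formula for $u$ and $c\psi_j^\mp$. The relations therefore say exactly \eqref{domain}. Our $\Psi_j$ are the row sums of the Lagrangian matrix of \cite{BDV}, with $J=\{j\mid b_{jj}=1\}$, after row reduction.
\end{remark}

Let $I=J\cup\{j\mid\nu_j=0\}$, and put $\mu_j=-\nu_j\in(-1,0]$ for $j\in I$. Define $\cS\subset\cS_\Gamma$ by allowing only the $\Psi_j$ with $j\in I$, and set
\[
Q(u,v)=\langle\Delta u,v\rangle,\qquad Q(u)=Q(u,u),\qquad u,v\in\cS .
\]
In this section, estimates $O(x^\sigma)$ remain valid after applying $x\partial_x$, $\partial_y$ and $\partial_z$. For some $\eps>0$, which we take smaller than all $1+\mu_j$,
\begin{equation}\label{Psi}
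\Psi_j=x^{1/2+\mu_j}\phi_j+O(x^{1/2+\eps}),\qquad\Delta\Psi_j=O(x^{-1/2+\eps}),\qquad j\in I .
\end{equation}
Introduce the Wronskians
\[
W^k(u,v)=(G^{kl}u,\partial_lv)-(G^{kl}\partial_lu,v)+(K^ku,v).
\]
The boundary term in Green's formula on $\{x>\delta\}$ is $-\int_{x=\delta}W^0\,dy$. Symmetry on $\cS$ therefore says that $W^0(\Psi_i,\Psi_j)\to0$ weakly in $y$ as $x\to0$. This function is a finite sum of smooth multiples of powers of $x$ and $\log x$. Hence, after decreasing $\eps$,
\begin{equation}\label{wronskian}
W^0(\Psi_i,\Psi_j)=O(x^\eps),\qquad i,j\in I .
\end{equation}

On a small box $\Omega_\rho$, \eqref{Psi} shows that every form splits uniquely as
\[
u=\sum_{j\in I}a_j(x,y)\Psi_j+w,\qquad w(x,y)\perp\phi_j(0)\quad(j\in I),
\]
and that $|u|_\cH$ is comparable to $\sum x^{1/2+\mu_j}|a_j|+|w|_\cH$. Note that the constraint on $w$ does not depend on $y$. For smooth $u$, membership in $\cS$ means that near $x=0$ the $a_j$ are independent of $x$ and $w$ vanishes. The role of the gradient will be played by
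\[
\sD u=\Big(x^{1/2+\mu_j}\partial_ka_j,\ \ \partial_kw,\ \ x^{-1}w,\ \ x^{-1/2+\eps}a_j\Big)_{j,k},
\]
where $\partial_kw$ is measured in $\cH$ and $x^{-1}w$ in $H^1(F)$. Clearly $|u|_\cH\leq C|\sD u|$.

\begin{lemma}\label{energy}
Let $\rho$ be small. There are bilinear forms $\sB(x,y)$, bounded together with all their $y$-derivatives, such that for $u,v\in\cS$ with $v$ supported in $\Omega_\rho$,
\[
Q(u,v)=\int\sB(\sD u,\sD v)\,dx\,dy,\qquad\qquad Q(v)\geq c\|\sD v\|^2 .
\]
\end{lemma}

\begin{proof}
By bilinearity and symmetry there are three pairings to consider. Below, $O(\rho^\eps)$ stands for a term of that size with bounded $y$-derivatives. The product rule and one integration by parts give
\[
Q(a\Psi_i,v)=\int\Big(a\,(\Delta\Psi_i,v)+\partial_ka\;W^k(\Psi_i,v)\Big)\,dx\,dy .
\]
There is no boundary term, since $G^{0l}\partial_la=O(x)$ and $x(\Psi_i,\Psi_j)\to0$.

For $v=a'\Psi_j$ the integrand is
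\[
(G^{kl}\Psi_i,\Psi_j)\,\partial_ka\,\partial_la'+W^k(\Psi_i,\Psi_j)\,a'\partial_ka+(\Delta\Psi_i,\Psi_j)\,aa' .
\]
The first coefficient is $x^{1+\mu_i+\mu_j}(\delta_{ij}\delta^{kl}+O(\rho^\eps))$. The second is $O(x^{\mu_i+\eps})$: for $k=0$ this follows from \eqref{wronskian}, and for $k\geq1$ it is $O(x^{1+\mu_i+\mu_j})$ because $G^{k0}=O(x)$. The third is $O(x^{\eps+\mu_j})=O(x^{-1+2\eps})$.

For $v=w$ the first term is $O(x^{1/2+\eps})\,a\cdot x^{-1}w$. In the second term, $G^{kl}=\delta^{kl}+O(\rho)$. Moreover $\Psi_i$, $x\partial_l\Psi_i$ and $xK^k\Psi_i$ are multiples of $\phi_i(0)$ up to $x^{1/2+\mu_i}O(\rho^\eps)$, and $\phi_i(0)$ is orthogonal to $w$ and $\partial_lw$. Hence
\[
|W^k(\Psi_i,w)|\leq C\rho^\eps x^{1/2+\mu_i}|\sD w| .
\]

Finally, \eqref{normal} and integration by parts show that the integrand of $Q(w,w')$ is
\[
(\partial_kw,\partial_kw')+x^{-2}\big((A_0-\tfrac14)w,w'\big)+O(\rho)(\sD w,\sD w') .
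\]
In all three cases the coefficients, expressed in terms of $\sD$, are bounded with all their $y$-derivatives. This proves the first assertion.

For $a$ supported in $x<\rho$, Cauchy--Schwarz gives $|a(x)|^2\leq\log(\rho/x)\int_0^\rho s|\partial_sa|^2ds$. Since $\mu_j\leq0$, it follows that
\[
\|x^{-1/2+\eps}a_j\|\leq C\rho^\eps\|x^{1/2+\mu_j}\partial_xa_j\| .
\]
Collecting terms, we find for $v=\sum a_j\Psi_j+w$ that
\[
Q(v)\geq\sum_{j,k}\|x^{1/2+\mu_j}\partial_ka_j\|^2+\sum_k\|\partial_kw\|^2+\int x^{-2}\big((A_0-\tfrac14)w,w\big)-C\rho^\eps\|\sD v\|^2 .
\]
As $w\perp\ker A_0$, we have $(A_0w,w)\geq c\|w\|^2_{H^1(F)}$. Together with Hardy's inequality $\|\partial_xw\|^2\geq\frac14\|w/x\|^2$, this bounds the first three terms below by $c\|\sD v\|^2$. Now take $\rho$ small.
\end{proof}

Call a smooth function \emph{admissible} if near $x=0$ it depends on $y$ alone. Admissible functions preserve $\cS$. Pairing the identity $[[\Delta,\chi],\chi]=-2|d\chi|^2$ with $u\in\cS$ gives the usual localization formula
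\begin{equation}\label{IMS}
Q(\chi u)=Q(u,\chi^2u)+\big\||d\chi|\,u\big\|^2 .
\end{equation}

\begin{prop}\label{form}
The form $Q$ is bounded below, and $\Delta_\Gamma$ is the operator associated with its closure. Admissible functions act boundedly on the form domain $\cQ$. Formula \eqref{IMS} and Lemma \ref{energy} remain valid on $\cQ$.
\end{prop}

\begin{proof}
If the $\chi_i$ are admissible and $\sum\chi_i^2=1$, then \eqref{IMS} gives $Q(u)=\sum Q(\chi_iu)+O(\|u\|^2)$. Take each $\chi_i$ supported in a box $\Omega_\rho$ or in the interior. Then $Q(\chi_iu)\geq0$, so $Q$ is bounded below, and hence closable. The same identity for the pair $\chi,(1-\chi^2)^{1/2}$, with $|\chi|<1$, shows that $\chi$ acts boundedly in the form norm. Thus \eqref{IMS} and Lemma \ref{energy} pass to the closure.

Let $\Delta'$ be the self-adjoint operator associated with the closure. Its domain contains $\cS$. For $j\notin I$, let $v$ be $\psi_j^+$ times an admissible function supported in a box. Since $\nu_j>0$, both $\partial_kv$ and $x^{-1}v$ are square integrable, the latter with values in $H^1(F)$. By \eqref{normal}, cutting $v$ off at $x=1/n$ gives forms $v_n\in C_0^\infty(M)$ that are Cauchy in the form norm. Hence $v\in\cQ$, and for $u\in\cS$,
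\[
Q(u,v)=\lim\langle\Delta u,v_n\rangle=\langle\Delta u,v\rangle=\langle u,\Delta v\rangle .
\]
So $\cS_\Gamma\subset\cD(\Delta')$, and \eqref{domain} gives $\Delta'\subset\Delta_\Gamma$. Both operators are self-adjoint, so they coincide.

When $J=\emptyset$ all $\mu_j$ vanish. Logarithmic cutoffs of the $a_j$ then show that $C_0^\infty(M)$ is dense in $\cQ$, which confirms that $\Delta'$ is the Friedrichs extension.
\end{proof}

\section{Growth of solutions at an incomplete edge}\label{s-growth}

\begin{prop}\label{growth}
There are $r_0,C,N$ such that for $r\leq r_0$, every box $\Omega_r$, and every unrescaled form $\w\in\bigcap_l\cD(\Delta_\Gamma^l)$,
\[
|\w|\leq Cr^{-m/2}\Big(\frac xr\Big)^\gamma\sum_{l\leq N}r^{2l}\|\Delta^l\w\|_{L^2(\Omega_{2r})}\qquad\text{on }\Omega_r .
\]
Moreover, $x^{-\gamma}\w$ converges in $L^2(F)$ as $x\to0$, uniformly in $y$. For the Friedrichs extension the limit corresponds to an element of $\ker(A_y-\nu_{\min}^2)$.
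\end{prop}

\begin{proof}
Dilate $(x,y)$ by a factor $\lambda\leq1$, and replace $\Delta$ and $\Psi_j$ by $\lambda^2\Delta$ and $\lambda^{-1/2-\mu_j}\Psi_j$. Since $\mu_j\leq0$, this preserves \eqref{normal}, \eqref{Psi} and \eqref{wronskian} with uniform constants, and hence also Lemma \ref{energy}. We may therefore assume that $2r=\rho$.

Let $u$ be the rescaled form. We write $X\lesssim Y$ if on each box $\Omega_{\rho'}$ with $\rho'<\rho$ there are $C,N$, independent of $u$, such that
\[
X\leq CY\sum_{l\leq N}\|\Delta^lu\|_{L^2(\Omega_\rho)} .
\]
An estimate of this kind, once proved for all $u$, also applies to each $\Delta^lu$. So fact (a) in Whitney charts gives the implication
\begin{equation}\label{upgrade}
|u|_\cH\lesssim x^\sigma\quad\Longrightarrow\quad|Ru|\lesssim x^\sigma\ \text{ pointwise, for every edge operator }R .
\end{equation}
It therefore suffices to show that $|u|_\cH\lesssim x^{1/2+\mu}$ and that $x^{-1/2-\mu}u$ converges as stated.

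\step{Regularity along the edge}

Let $y$-derivatives $\nabla^\kappa$ and difference quotients $\delta_h$ in $y$ act on the components $(a,w)$ of a form. They commute with $\sD$ and locally preserve $\cS$. By Lemma \ref{energy}, $\delta_h$ also locally preserves $\cQ$. We claim that $\nabla^\kappa u$ lies locally in $\cQ$ and
\begin{equation}\label{tangential}
\|\sD\nabla^\kappa u\|\lesssim1\qquad\text{for all }\kappa .
\end{equation}

Suppose that $v$ lies locally in $\cQ$ on a box $\Omega$, and that $|Q(v,\varphi)|\leq\Lambda\|\sD\varphi\|$ for all $\varphi\in\cS$ supported in $\Omega$. For an admissible cutoff $\chi(x,y)$ in $\Omega$, Lemma \ref{energy} and \eqref{IMS} give
\[
c\|\sD(\chi v)\|^2\leq Q(v,\chi^2v)+C\|v\|_{L^2(\Omega)}^2\leq C\Lambda\|\sD(\chi v)\|+C\|v\|_{L^2(\Omega)}^2 .
\]
Thus $\|\sD v\|\leq C(\Lambda+\|v\|_{L^2(\Omega)})$ on a smaller box. The choice $v=u$, $\Lambda=C\|\Delta u\|_{L^2(\Omega)}$ proves the claim for $\kappa=0$.

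Assume the claim up to order $|\kappa|$, and take $v=\delta_h\nabla^\kappa u$. In the identity
\[
Q(u,\nabla^\kappa\delta_{-h}\varphi)=\langle\Delta u,\nabla^\kappa\delta_{-h}\varphi\rangle,
\]
move $\nabla^\kappa\delta_{-h}$ off $\varphi$ on the left, and only $\nabla^\kappa$ on the right. The $y$-derivatives of $\sB$ are bounded, and so are those of the $L^2$ product written in the variables $(x^{1/2+\mu_j}a_j,w)$. Also $\|\delta_{-h}\varphi\|\leq C\|\sD\varphi\|$. We obtain
\[
|Q(v,\varphi)|\leq C\|\sD\varphi\|\sum_{|\kappa'|\leq|\kappa|}\big(\|\sD\nabla^{\kappa'}u\|+\|\nabla^{\kappa'}\Delta u\|\big),\qquad\|v\|\leq C\|\sD\nabla^\kappa u\|,
\]
with the norms on the right taken over a slightly larger box. Hence $\|\sD v\|\lesssim1$ uniformly in $h$. A weak limit as $h\to0$ completes the induction.

\step{Non-Friedrichs extensions}

By \eqref{tangential} and the Sobolev inequality in $y$, the $L^2(dx)$ norm of $\sD\nabla^\kappa u$ is $\lesssim1$ for each fixed $y$. Cauchy--Schwarz in $x$ now gives, for $x'<x$,
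\begin{gather*}
|w|_\cH\lesssim x^{1/2},\qquad|a_j|\lesssim|\log x|^{1/2}\quad(j\in I\setminus J),\\
|a_j|\lesssim1,\qquad|a_j(x,y)-a_j(x',y)|\lesssim x^{\nu_j}\quad(j\in J).
\end{gather*}
The same bounds hold for all $y$-derivatives. If $J\neq\emptyset$, then $\mu=\min_j\mu_j<0$. These bounds and \eqref{Psi} then show that $|u|_\cH\lesssim x^{1/2+\mu}$ and that $x^{-1/2-\mu}u$ converges uniformly, as required.

\step{The Friedrichs extension}

If $J=\emptyset$, the same bounds give $|\partial_y^\kappa u|_\cH\lesssim x^{1/4}$ for all $\kappa$. Put $\nu=\nu_{\min}$, $s=-\log x$ and $v=x^{-1/2}u$. We start from $|v|_\cH\lesssim x^\sigma$ with $\sigma=-\frac14$, and improve $\sigma$ step by step.

By \eqref{normal}, there is an edge operator $R$ such that
\[
|\partial_s^2v-A_yv|_\cH\leq Cx^{3/2}\big(|\Delta u|_\cH+|\partial_y^2u|_\cH+x^{-1}|Ru|_\cH\big).
\]
By \eqref{upgrade}, $\Delta u$ and $Ru$ are $\lesssim x^{\sigma+1/2}$. Interpolating by (c) between $|u|_\cH\lesssim x^{\sigma+1/2}$ and a high $y$-derivative gives $|\partial_y^2u|_\cH\lesssim x^{\sigma-1/2}$. Thus $Z=\partial_sv+A_y^{1/2}v$ satisfies
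\[
\partial_sZ-A_y^{1/2}Z=\Phi,\qquad|\Phi|_\cH\lesssim e^{-(\sigma+1)s}.
\]
Since $A_y\phi_j=0$ for $j\in I$, \eqref{Psi} gives $|Z|_\cH\leq Cx^{1/2}|\sD u|$. So $Z\in L^2(ds)$ for each $y$, and $Z\to0$ along some sequence $s\to\infty$. Integrating the equation for $Z$ from infinity, and the equation for $v$ from a fixed $s_0$, we find
\begin{align*}
Z(s)&=-\int_s^\infty e^{-(s'-s)A_y^{1/2}}\Phi(s')\,ds',\\
v(s)&=e^{-(s-s_0)A_y^{1/2}}v(s_0)+\int_{s_0}^se^{-(s-s')A_y^{1/2}}Z(s')\,ds' .
\end{align*}
The first line gives $|Z|_\cH\lesssim e^{-(\sigma+1)s}$. As $A_y^{1/2}\geq\nu$, the second gives $|v|_\cH\lesssim x^{\min(\nu,\sigma+1/2)}$. After finitely many steps we reach $\sigma=\nu$, which is the desired bound.

Apply the two formulas once more with $\sigma=\nu$. Then $e^{\nu s}Z=O(e^{-s})$. Also $e^{-s(A_y^{1/2}-\nu)}$ converges in norm, uniformly in $y$, to the projection onto $\ker(A_y-\nu^2)$. Hence $e^{\nu s}v$ converges uniformly to an element of that kernel.
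\end{proof}

\section{A bound for the heat kernel on edge manifolds}\label{s-kernel}

From now on forms are not rescaled, and we treat the two types of metric together. In the incomplete case $\Delta$ means $\Delta_\Gamma$, and $d$ is the length distance after each fibre of $\partial M$ is collapsed to a point. In the complete case $d$ is the Riemannian distance, $Q$ is the closure of the Hodge form on $C_0^\infty(M)$, and ``admissible'' means smooth and bounded with bounded gradient. Formula \eqref{IMS} holds there too. Put
\[
\varpi_r=\min(1,x/r)^\gamma\quad\text{in the incomplete case},\qquad\varpi_r=1\quad\text{in the complete case}.
\]
Fact (a) at scale $r$, together with Proposition \ref{growth} where $x<r$ in the incomplete case, gives for small $r$ and $u\in\bigcap_l\cD(\Delta^l)$
\begin{equation}\label{local}
|u(q)|\leq C\varpi_r(q)\,r^{-m/2}\sum_{l\leq N}r^{2l}\|\Delta^lu\|_{L^2(B(q,Cr))}.
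\end{equation}

Cover $M$, with bounded overlap, by \emph{cells} $U_i\ni q_i$ of diameter $O(r)$ and volume comparable to $r^m$. The cells are balls, except that in the incomplete case the balls stay in $x>r/2$ and the rest is covered by boxes $\Omega_r$. Choose a subordinate partition of unity by admissible functions $\chi_i$ with $|d\chi_i|\leq C/r$.

\begin{prop}\label{kernel-bound}
For every $T$ and every $\ell>0$, the heat kernel satisfies
\begin{equation}\label{kernel}
|H(t,q,\wq)|\leq Ct^{-m/2}\,\varpi_{\sqrt t}(q)\,\varpi_{\sqrt t}(\wq)\,e^{-\ell\,d(q,\wq)/\sqrt t},\qquad0<t\leq T .
\end{equation}
\end{prop}

\begin{proof}
Take $r=\lambda\sqrt t$, with $\lambda\leq1/(4\ell)$ so small that \eqref{local} applies for all $t\leq T$. Fix $q$ and $R\geq0$, and put
\[
\psi=r^{-1}\sum_i\min\big(d(q,q_i),R\big)\,\chi_i .
\]
This function is admissible, satisfies $|d\psi|\leq C/r$, and differs from $\min(d(q,\cdot),R)/r$ by $O(1)$. For $u(\tau)=e^{-\tau\Delta}\w$ with $\w\in L^2$, formula \eqref{IMS} gives
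\[
\frac{d}{d\tau}\|e^{-\psi}u\|^2=-2Q(e^{-\psi}u)+2\big\||d\psi|e^{-\psi}u\big\|^2\leq Cr^{-2}\|e^{-\psi}u\|^2 .
\]
If $\w$ vanishes on $B(q,R)$, it follows that $\|u(\tau)\|_{L^2(B(q,Cr))}\leq Ce^{-R/r}\|\w\|$ for $\tau\leq t$. On $[t/2,t]$ the spectral theorem gives $\|\partial_\tau^{2l}u\|\leq Ct^{-2l}\|\w\|$. By (c),
\[
t^l\|\Delta^lu(t/2)\|_{L^2(B(q,Cr))}\leq Ce^{-R/2r}\|\w\| .
\]
Inserting this in \eqref{local} and taking the supremum over $\w$, we obtain
\[
\|H(t/2,q,\cdot)\|_{L^2(M\setminus B(q,R))}\leq C\varpi_r(q)\,r^{-m/2}e^{-R/2r}.
\]
Now write $H(t,q,\wq)=\int H(t/2,q,\cdot)H(t/2,\cdot,\wq)$. Every point lies at distance at least $d(q,\wq)/2$ from $q$ or from $\wq$. Cauchy--Schwarz on these two regions, with the symmetry of $H$, gives \eqref{kernel}.
\end{proof}

\section{Mapping properties of the heat operator on edge manifolds}\label{s-mapping}

\subsection{Incomplete edge metrics}

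We prove Theorems \ref{main} and \ref{main-functions}. The range of weights is $-\gamma-f-1<\beta\leq\gamma$. Let $|\w|\leq x^\beta$ and $u(t)=e^{-t\Delta}\w$, and use cells of size $r$ comparable to $\sqrt t$. Because $\beta+\gamma+f>-1$,
\[
\int_{U_i}\varpi_r\,x^\beta\,d\mathrm{vol}\leq Cr^m\big(x(q_i)+r\big)^\beta\leq Cr^m\big(x(q)+r\big)^\beta\big(1+d(q,q_i)/r\big)^{|\beta|}.
\]
At most $C(1+R/r)^m$ cells lie within distance $R$ of $q$. Summing \eqref{kernel} over the cells gives
\begin{equation}\label{sup}
|u(t)|\leq C\varpi_r\,(x+r)^\beta\leq Cx^\beta\Big(\frac{x}{x+\sqrt t}\Big)^{\gamma-\beta}\leq Cx^\beta .
\end{equation}
Truncating $\w$ to $\{x>1/n\}$ and using dominated convergence shows that $u$ is a weak solution of the heat equation with initial value $\w$. Lemma \ref{interior}, with $(s,j)=(k,k+n)$ and $(s,j)=(\alpha,2)$, now yields both bounds in \eqref{est}. With $s=0$ it shows that all edge derivatives of $x^{-\beta}u(t)$ are bounded for fixed $t>0$.

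It remains to check continuity at $x=0$. If $\beta<\gamma$, then $x^{-\beta}u(t)\to0$ uniformly by \eqref{sup}, and Lemma \ref{continuity} gives $u(t)\in x^\beta\mathscr{C}^j_e$ for all $j$. If $\beta=\gamma$, then $\w\in L^2$, because $2\gamma+f=1+2\mu>-1$. So Proposition \ref{growth} applies to $u(t)$, and Lemma \ref{continuity} gives $u(t)\in x^\gamma C^j_e$ for all $j$. This proves Theorem \ref{main}.

For the Friedrichs Laplacian on functions, $\nu_{\min}=(f-1)/2$ and $\gamma=0$. The boundary value in Proposition \ref{growth} lies in $\ker\Delta_{F_y}$, so it is fibrewise constant. Lemma \ref{continuity} then proves Theorem \ref{main-functions}. \qed

\subsection{Complete edge metrics}

We prove Theorem \ref{main-complete}. Here $\log x$ is Lipschitz, so $x(q_i)^\beta\leq x(q)^\beta e^{Cd(q,q_i)}$. The geometry is bounded, so at most $C(1+R/r)^me^{CR}$ cells lie within distance $R$ of $q$. Summing \eqref{kernel} with $\ell$ large gives $|e^{-t\Delta}\w|\leq Cx^\beta$ whenever $|\w|\leq x^\beta$, for every real $\beta$. As before, Lemma \ref{interior} gives \eqref{est}.

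By Lemma \ref{continuity}, it remains to show that $x^{-\beta}e^{-t\Delta}\w$ is continuous on $\Mb$. By density and the bound just proved, we may assume that $x^{-\beta}\w$ is smooth on $\Mb$. The edge operator $x^{-\beta}\Delta x^\beta$ restricts at $x=0$ to a smooth family $L_y$ of Laplace type operators on the closed fibres. Solve $(\partial_t+L_y)v=0$ on $\partial M$ with initial value $x^{-\beta}\w|_{\partial M}$, and extend $v$ smoothly to $[0,T]\times\Mb$ with $v(0)=x^{-\beta}\w$. Then $(\partial_t+\Delta)(x^\beta v)=O(x^{\beta+1})$. Duhamel's formula and the supremum bound with weight $\beta+1$ give
\[
x^\beta v(t)-e^{-t\Delta}\w=\int_0^te^{-(t-\tau)\Delta}(\partial_\tau+\Delta)(x^\beta v)\,d\tau=O(x^{\beta+1}).
\]
To justify the formula, pair $x^\beta v(\tau)$ with $e^{-(t-\tau)\Delta}\varphi$ for $\varphi\in C_0^\infty(M)$, and differentiate in $\tau$. By the bounds already proved, this second factor and its edge derivatives vanish to all orders in $x$, so no boundary terms arise. Thus $x^{-\beta}e^{-t\Delta}\w=v(t)+O(x)$ is continuous on $\Mb$. \qed

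\begin{thebibliography}{BDV}

\bibitem[Alb]{Alb} P.~Albin, \emph{A renormalized index theorem for some complete asymptotically regular metrics: the Gauss--Bonnet theorem}, Adv. Math. \textbf{213} (2007), 1--52.

\bibitem[Bah]{Bah} E.~Bahuaud, \emph{Ricci flow of conformally compact metrics}, arXiv:1011.2999.

\bibitem[BDV]{BDV} E.~Bahuaud, E.~B.~Dryden and B.~Vertman, \emph{Mapping properties of the heat operator on edge manifolds}, Math. Nachr. \textbf{288} (2015), 126--157; arXiv:1105.5119.

\bibitem[CS]{CS} T.~Coulhon and A.~Sikora, \emph{Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem}, Proc. London Math. Soc. \textbf{96} (2008), 507--544.

\bibitem[Dav]{Dav} E.~B.~Davies, \emph{Heat kernel bounds, conservation of probability and the Feller property}, J. Anal. Math. \textbf{58} (1992), 99--119.

\bibitem[Eid]{Eid} S.~D.~Eidelman, \emph{Parabolic systems}, North-Holland, 1969.

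\bibitem[Fri]{Fri} A.~Friedman, \emph{Partial differential equations of parabolic type}, Prentice-Hall, 1964.

\bibitem[Gaf]{Gaf} M.~P.~Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem[Gan]{Gan} O.~Gannot, \emph{Elliptic boundary value problems for Bessel operators, with applications to anti-de Sitter spacetimes}, arXiv:1507.02794.

\bibitem[HZ]{HZ} X.~Huang and J.~Zhang, \emph{Heat kernel estimate in a conical singular space}, arXiv:2205.06447.

\bibitem[JL1]{JL1} T.~D.~Jeffres and P.~Loya, \emph{Regularity of solutions of the heat equation on a cone}, Int. Math. Res. Not. (2003), 161--178.

\bibitem[JL2]{JL2} T.~D.~Jeffres and P.~Loya, \emph{Regularity of the heat operator on a manifold with cylindrical ends}, Pacific J. Math. \textbf{215} (2004), 331--345.

\bibitem[MV]{MV} R.~Mazzeo and B.~Vertman, \emph{Analytic torsion on manifolds with edges}, Adv. Math. \textbf{231} (2012), 1000--1040; arXiv:1103.0448.

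\bibitem[Moo]{Moo} E.~Mooers, \emph{Heat kernel asymptotics on manifolds with conic singularities}, J. Anal. Math. \textbf{78} (1999), 1--36.

\bibitem[Nir]{Nir} L.~Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

\bibitem[Ver]{Ver} B.~Vertman, \emph{Heat-trace asymptotics for edge Laplacians with algebraic boundary conditions}, arXiv:1301.7290.

\bibitem[War]{War} C.~M.~Warnick, \emph{The massive wave equation in asymptotically AdS spacetimes}, Comm. Math. Phys. \textbf{321} (2013), 85--111.

\end{thebibliography}

\end{document}
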